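\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{set}[prop]{Setting}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\bb}{\mathfrak b}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\pf}{\noindent Proof.\ }
\newcommand{\fine}{\quad$\diamond$\medskip}
\begin{document}
\begin{center}
{\LARGE On the admissible Hilbert functions of one-dimensional\\[1mm]
Cohen--Macaulay rings and modules.}
\end{center}
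\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine all the Hilbert functions of maximal Cohen--Macaulay
modules over plane curve singularities: they are the bounded non-decreasing
functions $H$ such that $H(n)/(n+1)$ is non-increasing. We then determine all
the Hilbert functions of one-dimensional Cohen--Macaulay local rings with
$H(2)\le 5$, in particular those of space curves lying on a surface of
multiplicity two: they are the bounded non-decreasing functions satisfying
Macaulay's bound. This description fails for $H(2)=6$. Indeed, for space curves
of every order $d\ge3$ we find a further obstruction, and show that it is sharp.
\end{abstract}

\noindent{\footnotesize{\it Keywords}: Hilbert function, Curve singularity,
Maximal Cohen--Macaulay module, Consecutive cancellation.\\
{\it Mathematics Subject Classification}: Primary 13D40; Secondary 13H10, 13C14, 14H20.}

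\section{Introduction.}
The Hilbert function of a finitely generated module $M$ over a local ring
$(R,\m)$ is $H_M(n)=\ell(\m^nM/\m^{n+1}M)$. Macaulay's theorem lists the Hilbert
functions of graded Cohen--Macaulay algebras. To find such a list for local
Cohen--Macaulay rings, or for Cohen--Macaulay modules over a given regular local
ring, is a long-standing problem, already in dimension one; see the introduction
of \cite{erv}. The difficulty is that the associated graded module can have
depth zero.

Some necessary conditions are known. For a one-dimensional Cohen--Macaulay ring,
$H_R$ can decrease \cite{hw}, but not in embedding dimension at most three
\cite{e}. Monotonicity also holds for maximal Cohen--Macaulay modules over
hypersurface rings \cite{p1}, and over curves on pseudo-rational surface
singularities \cite{p2}. Lists of the possible functions have been obtained in
special cases, among them:
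$\bullet$ Artinian quotients of $k[[x,y]]$ with a bound on the number of equations
\cite{ma}, \cite{be}, \cite{rs}
$\bullet$ complete intersection space curves of type $(2,2)$ \cite{erv}
$\bullet$ modules with at most four generators over hypersurfaces of multiplicity
three \cite{mp1}, \cite{mp2}.

In this paper we solve the problem for modules over plane curves, with no
restriction on the multiplicity or on the number of generators, and for rings
with $H(2)\le5$.

In Section 2 we compute the least second Betti number of a $k[[x,y]]$-module with
given Hilbert function (\ref{betti}). Our first main result (\ref{mcm}) follows:
\begin{quote}\it
A function $H:\N\to\N$ with $H(0)>0$ is the Hilbert function of a maximal
Cohen--Macaulay module over some plane curve singularity if and only if it is
bounded and non-decreasing and $H(n)/(n+1)$ is non-increasing.
\end{quote}
The necessity of these conditions was known; the new part is the existence. As
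in \cite{be} and \cite{rs}, we cancel Betti numbers by inserting units in a
matrix of syzygies. For cyclic modules the Hilbert--Burch theorem then supplies
the new relations. For arbitrary modules we obtain them from the vanishing of an
obstruction group (\ref{ext}).

In Section 3 we construct rings with prescribed Hilbert function. In Section 4
we deduce our second main result (\ref{five}):
\begin{quote}\it
A function $H$ with $H(2)\le 5$ is the Hilbert function of a one-dimensional
Cohen--Macaulay local ring if and only if it is a bounded non-decreasing
O-sequence.
\end{quote}
The number $5$ is optimal: $[1,3,6,6,6,6,7\rightarrow]$ does not occur, see
(\ref{flat}) and (\ref{sharp}). For $H(2)\ge6$ we obtain only partial results,
namely (\ref{segments}), (\ref{stretched}), (\ref{higher}) and (\ref{flat}), and
the general problem for rings remains open. The rings that we construct are in
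general neither reduced nor Gorenstein.

\section{Preliminaries.}
\begin{set}\label{set}\rm
Let $k$ be an infinite field, $Q=k[[x,y]]$, $\n=(x,y)Q$ and $P=k[x,y]=\gr Q$.
\begin{enumerate}
\item In a regular local ring, $\ord$ is the order of an element or of an ideal,
and $F^*$, $I^*$ are the initial form of $F$ and the ideal of initial forms of
$I$. The minimal number of generators is denoted by $\mu$.
\item For $H:\N\to\N$ put $h_n=H(n)-H(n-1)$, with $H(-1)=0$. We write
$H=[H(0),H(1),\dots,e\rightarrow]$ if $H$ is eventually equal to $e$. If moreover
$H$ is non-decreasing, a {\it flat} of $H$ is an index $n$ with $h_n=0$ and $H(n)<e$.
\item $H$ is an {\it O-sequence} if $H(0)=1$ and it satisfies Macaulay's bound
$H(n+1)\le H(n)^{\langle n\rangle}$ for $n\ge1$. The Hilbert function of a local
ring is an O-sequence \cite[\S4.2]{bh}. We use the values
\[
c^{\langle n\rangle}=c\ \ (c\le n),\qquad
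c^{\langle n\rangle}=c+1\ \ (n<c\le 2n),\qquad
(2n+1)^{\langle n\rangle}=2n+3\ \ (n\ge2).
\]
The Hilbert functions of the graded quotients of $P$ are the functions with
$H(n)\le n+1$ for all $n$ and $H(n+1)\le H(n)$ whenever $H(n)\le n$.
\item $A\ltimes W$ denotes the idealization of an $A$-module $W$.
\end{enumerate}
\end{set}

We shall use the following known facts.

\begin{prop}\label{known}
\begin{enumerate}
\item Let $(R,\m)$ be one-dimensional Cohen--Macaulay of multiplicity $e$. Then
$H_R(n)=e$ for $n\ge e-1$. If $(x)$ is a reduction of $\m$, then
$\ell(\m^{n+1}/x\m^n)=e-H_R(n)$ \ {\rm \cite{mat}}.
\item If $(R,\m)$ has infinite residue field and $\mu(\m^2)\le5$, then
$\m^2=(x,y)\m$ for some $x,y\in\m$ \ {\rm \cite{es}}.
\item {\rm (Hilbert--Burch, \cite[\S1.4]{bh})} In a regular local ring, a perfect
ideal $I$ of height two with $\mu(I)=r+1$ is generated by the maximal minors of
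its $(r+1)\times r$ syzygy matrix. In particular $\mu(I)\le\ord I+1$. Conversely,
if the maximal minors of an $(r+1)\times r$ matrix generate an ideal of height
two, the matrix resolves this ideal. The same holds in the graded case.
\item {\rm (Buchsbaum--Eisenbud, \cite[\S1.4]{bh})} A complex
$0\to F_2\xrightarrow{\psi}F_1\xrightarrow{\varphi}F_0$ of finitely generated
graded free $P$-modules is exact if and only if the ideal of the minors of $\psi$
of size $\rank F_2$ contains a power of $(x,y)$ and
$\rank\varphi=\rank F_1-\rank F_2$.
\item Let $M$ be a finitely generated $Q$-module. The minimal graded resolution
of $\gr M$ is the associated graded complex of a filtered free resolution of $M$,
in general not minimal \ {\rm (see \cite{rs})}.
\end{enumerate}
\end{prop}

\section{Hilbert functions of modules over $k[[x,y]]$.}

\begin{lemma}\label{graded}
A function $H:\N\to\N$ is the Hilbert function of a graded $P$-module generated
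in degree $0$ if and only if $H(n)/(n+1)$ is non-increasing.
\end{lemma}
\pf This is a form of Macaulay's bound for modules. Passing to an initial
submodule, we may assume that the module is a direct sum of cyclic ones. For
these the ratio is non-increasing by (\ref{set}.3).

Conversely, for $0\le i<H(0)$ let
\[
H_i(n)=\min\{\,n+1,\ \max\{0,H(n)-i(n+1)\}\,\}.
\]
Then $H=\sum_iH_i$. If $H_i(n)\le n$, then $h_{n+1}\le H(n)/(n+1)<i+1$. So
$h_{n+1}\le i$ and $H_i(n+1)\le H_i(n)$. By (\ref{set}.3), each $H_i$ is the
Hilbert function of a quotient of $P$.\fine

\begin{lemma}\label{ext}
Let $0\to F_2\xrightarrow{\psi}F_1\to F_0\to L\to0$ be a graded free resolution
over $P$, with $F_0=P^d$ generated in degree $0$. For every $m\ge0$ the map
\[
\Hom(F_1,F_0)_m\longrightarrow\Hom(F_2,F_0)_m,\qquad \alpha\mapsto\alpha\psi,
\]
is surjective.
\end{lemma}
\pf Its cokernel is a sum of $d$ copies of $\Ext^2_P(L,P)_m$. By graded local
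duality this space is dual to $H^0_{(x,y)}(L)_{-m-2}\subseteq L_{-m-2}=0$.\fine

\begin{thm}\label{betti}
Let $H:\N\to\N$ be such that $H(n)/(n+1)$ is non-increasing, and let $\rho$ be
the eventual value of $h_n$. Then there are finitely generated $Q$-modules with
Hilbert function $H$, and the least value of their second Betti number
$\beta_2$ is
\[
\tau=\max_{n\ge0}\,(\rho-h_n).
\]
\end{thm}
\pf Let $L$ be any graded $P$-module generated in degree $0$ with Hilbert
function $H$. One exists by (\ref{graded}); in particular $\rho$ is defined and
$\tau\ge0$. Let
\[
0\to F_2\xrightarrow{\ \psi\ }F_1\xrightarrow{\ \varphi\ }F_0
\]
be its minimal resolution. Fix homogeneous bases, and let $r_j$, $s_j$ be the
numbers of basis elements of degree $j$ in $F_1$, $F_2$. They vanish for $j\le0$.
From the Hilbert series we get $h_n=H(0)+\sum_{j\le n}(s_j-r_j)$, hence
\[
\sum_{j>n}(s_j-r_j)=\rho-h_n\qquad(n\ge0).\tag{$*$}
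\]

{\it Step 1: the lower bound.} Let $H_M=H$ and take $L=\gr M$. Let $\tilde\psi$
lift $\psi$ as in (\ref{known}.5). Then
$\beta_2(M)=\dim_k\ker(\tilde\psi\otimes k)$. Since $\tilde\psi$ is filtered,
$\tilde\psi\otimes k$ maps the span of the basis elements of degree $>n$ into the
span of those of degree $>n$. By $(*)$, $\beta_2(M)\ge\rho-h_n$ for all $n\ge0$.
\smallskip

{\it Step 2: choice of the cancellations.} Now take any $L$. Order the bases of
$F_1$ and $F_2$ by non-increasing degree, and discard the first $\tau$ elements
of the basis of $F_2$; note that $\tau\le\rank F_2$ by $(*)$. Again by $(*)$, for
each $n\ge0$ at most $\sum_{j>n}r_j$ of the remaining elements have degree $>n$.
So the $i$-th basis element of $F_1$ exists whenever there is an $i$-th remaining
element of $F_2$, and its degree is at least as large. Let $U:F_2\to F_1$ send the
latter to the former, and the discarded elements to $0$. Then
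\[
U=U_0+U_1+U_2+\cdots,
\]
where $U_m$ is a constant matrix, homogeneous of degree $m$. For every
$\varepsilon\in k\setminus\{0\}$ the constant matrix
$\varepsilon U_0+U_1+U_2+\cdots$ has rank $\rank F_2-\tau$.
\smallskip

{\it Step 3: the terms of degree zero.} Put $\psi_\varepsilon=\psi+\varepsilon U_0$ and
\[
\lambda_\varepsilon:\Hom(F_1,F_0)_0\to\Hom(F_2,F_0)_0,\qquad
\alpha\mapsto\alpha\psi_\varepsilon .
\]
By (\ref{ext}) there is a subspace $V$ on which $\lambda_0$ is bijective. Then
$\lambda_\varepsilon|_V$ is bijective for all but finitely many $\varepsilon$. The map
\[
\varphi_\varepsilon=\varphi-(\lambda_\varepsilon|_V)^{-1}(\varphi\psi_\varepsilon)
\]
is a rational function of $\varepsilon$, regular and equal to $\varphi$ at
$\varepsilon=0$, and $\varphi_\varepsilon\psi_\varepsilon=0$.

The maximal minors of $\psi$ generate an ideal containing $P_D$ for some $D$.
This condition is open in $\varepsilon$, and so is
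$\rank\varphi_\varepsilon\ge\rank F_1-\rank F_2$. The opposite inequality follows
from $\varphi_\varepsilon\psi_\varepsilon=0$. By (\ref{known}.4) we can therefore fix
$\varepsilon\ne0$ such that $(\psi_\varepsilon,\varphi_\varepsilon)$ resolves
$L'=\coker\varphi_\varepsilon$. The free modules are unchanged, so $L'$ has
Hilbert function $H$.
\smallskip

{\it Step 4: the terms of positive degree.} Put $\varphi^{(0)}=\varphi_\varepsilon$.
By (\ref{ext}), applied to $L'$, we find recursively
$\varphi^{(m)}\in\Hom(F_1,F_0)_m$ such that
\[
\varphi^{(m)}\psi_\varepsilon=-\sum_{i=0}^{m-1}\varphi^{(i)}U_{m-i}\qquad(m\ge1).
\]
The matrices $\Phi=\sum_{m\ge0}\varphi^{(m)}$ and
$\Psi=\psi_\varepsilon+\sum_{m\ge1}U_m$ have entries in $Q$, and $\Phi\Psi=0$.
They define a complex of complete filtered free $Q$-modules whose associated
graded complex resolves $L'$. By successive approximation the complex is exact
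and its maps are strict. Hence it resolves $M=\coker\Phi$, and the graded module
of $M$ for the quotient filtration is $L'$. This filtration is the $\n$-adic one,
since $F_0$ is generated in degree $0$. So $H_M=H$.

Finally $\psi\otimes k=0$, so $\Psi\otimes k=\varepsilon U_0+U_1+\cdots$. By
Step 2, $\beta_2(M)=\tau$.\fine

\begin{thm}\label{mcm}
Let $H:\N\to\N$ with $H(0)>0$. The following conditions are equivalent:
\begin{enumerate}
\item $H$ is the Hilbert function of a maximal Cohen--Macaulay module over
$Q/(f)$, for some $0\ne f\in\n$.
\item $H$ is bounded and non-decreasing, and $H(n)/(n+1)$ is non-increasing.
\item $h_n=0$ for $n\gg0$, and $0\le n\,h_n\le h_0+\cdots+h_{n-1}$ for all $n\ge1$.
\end{enumerate}
\end{thm}
\pf Condition 3 restates condition 2. The modules in 1 are the non-zero
$Q$-modules of rank $0$ with $\beta_2=0$: such a module is presented by a square
matrix, and $f$ can be taken to be its determinant. By (\ref{graded}) and
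(\ref{betti}), one with Hilbert function $H$ exists if and only if $H(n)/(n+1)$
is non-increasing and $\rho=\tau=0$. This is condition 2.\fine

\begin{coro}\label{artin}
Let $t:\N\to\N$ be eventually zero, with $t(0)=r>0$. Assume that $t(n)/(n+1)$ is
non-increasing and that $t(n+1)\ge t(n)-1$ for all $n$. Then $t$ is the Hilbert
function of a $Q$-module with $r$ minimal generators and $r+1$ minimal relations.
\end{coro}
\pf Here $\rho=0$ and $\tau=1$.\fine

For $r=1$ this is the known existence theorem for Artinian complete
intersections of codimension two \cite{ma}, \cite{be}.

\section{Construction of rings.}
We first describe the initial segments of $H_R$ when $\m^2=(x,y)\m$, in any
embedding dimension. For the monotonicity compare \cite{p2}.

\begin{prop}\label{segments}
\begin{enumerate}
\item Let $R$ be one-dimensional Cohen--Macaulay with $\m^2=(x,y)\m$ for some
$x,y\in\m$. Then $H=H_R$ satisfies
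\[
0\le n\,h_{n+1}\le H(n)-1\qquad(n\ge1).
\]
\item Let $m\ge1$, and let $H(0)=1,H(1),\dots,H(m)$ satisfy these inequalities
for $1\le n<m$, with $H(m)>m$. Then they are the first values of $H_R$ for a ring
$R$ as in {\rm 1}.
\end{enumerate}
\end{prop}
\pf {\it 1.} We may assume that the residue field $k$ is infinite and, after a
linear change of $x,y$, that $(x)$ is a reduction of $\m$. Multiplication by $y$
maps $\m^n/x\m^{n-1}$ onto $\m^{n+1}/x\m^n$ for $n\ge1$. By (\ref{known}.1), $H$
is non-decreasing.

The ring $G=\gr R$ is a $P$-algebra with $G_{n+1}=P_nG_1$. Suppose that a form
$0\ne f\in P_n$ vanishes in $G$. For a linear form $l$ not dividing $f$ we have
$P_n=lP_{n-1}+kf$, so $G_{n+1}=lG_n$ and $h_{n+1}=0$. Otherwise, the module
$C=\coker(P\to G)$ is generated in degree $1$, with $\dim C_n=H(n)-n-1$ and
$\dim C_{n+1}\ge H(n+1)-n-2$. By (\ref{graded}),
\[
\frac{H(n+1)-n-2}{n+1}\le\frac{H(n)-n-1}{n},
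\]
which is equivalent to $nh_{n+1}\le H(n)-1$.
\smallskip

{\it 2.} If $H(n)\le n$ for some $n\le m$, then $H$ is constant on $[n,m]$,
against $H(m)>m$. So $t(n)=H(n+1)-n-2$ is non-negative for $n<m$. Put
$t(n)=\max\{0,t(n-1)-1\}$ for $n\ge m$. By the last displayed inequality,
$t(n)/(n+1)$ is non-increasing. If $t=0$, take $R=Q/(x^{m+1})$.

Otherwise let $T$ be the module given by (\ref{artin}). Choose $r$ of its
relations with determinant $\Delta\ne0$, and let $W$ be the module they present.
Then $T=W/Qw$ for some $w\in W$. Put $p=x^{m+1}\Delta$ and
$R=(Q\ltimes W)/\big((p,-w)\big)$. Since $pW=0$, there is an exact sequence
\[
0\to W\to R\to Q/(p)\to0,
\]
so $R$ is one-dimensional Cohen--Macaulay. Clearly $\m^2=(x,y)\m$. Modulo the
$(m+1)$-st powers of their maximal ideals, $R$ and $Q\ltimes T$ agree. Thus
$H_R(n)=n+1+t(n-1)=H(n)$ for $1\le n\le m$.\fine

This construction does not control the multiplicity. In the next three
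propositions the whole function is prescribed.

\begin{prop}\label{stretched}
Let $H$ be a bounded O-sequence with $H(1)=v\ge2$ and $h_n\in\{0,1\}$ for
$n\ge2$. Then $H$ is the Hilbert function of a one-dimensional Cohen--Macaulay
local ring.
\end{prop}
\pf Let $s\ge1$ be the last index with $h_s>0$, and let $n_1<\dots<n_f$ be the
flats. They lie in $[2,s-1]$. If $s\ge2$, Macaulay's bound gives
$s\le H(s-1)=v+s-2-f$. So in every case $f\le v-2$.

Put $i_l=s-f+l$ for $1\le l\le f$. The differences $i_l-n_l$ are non-negative and
non-increasing in $l$. In $k((x))[y]/(y^{s+1})$ consider the following monomials,
with their weights $\nu$:
\[
\begin{array}{lll}
x^py^i, & p\ge0,\ \ 0\le i\le s, & \nu=p+i,\\[1mm]
x^py^{i_l}, & -n_l<p<0,\ \ 1\le l\le f,\quad & \nu=p+n_l=(p+i_l)-(i_l-n_l).
\end{array}
\]
A non-zero product of two of them is again in the list, with weight at least the
sum of the weights. This is clear if its exponent of $x$ is non-negative. If that
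exponent is negative, one factor is of the second kind, with some index $l$. The
exponent of $y$ in the product is then $i_{l'}$ with $l'\ge l$, and the claim
follows from $i_{l'}-n_{l'}\le i_l-n_l$.

So the $k[[x]]$-span $R_0$ of these monomials is a local ring, finite and free
over $k[[x]]$. Each monomial of weight $n$ is a product of $n$ monomials of
weight $1$. Hence the $n$-th power of the maximal ideal is spanned by the
monomials of weight $\ge n$, and for $n\ge1$
\[
H_{R_0}(n)=\min\{n,s\}+1+|\{l:n_l>n\}|=H(n)-(v-2-f).
\]
View $k[[x]]$ as the quotient of $R_0$ by its nilradical. Then
$R_0\ltimes k[[x]]^{\,v-2-f}$ has Hilbert function $H$.\fine

\begin{prop}\label{double}
Let $N\ge1$, and let $H$ be a bounded O-sequence with $H(n)=2n+1$ for $n\le N$
and $h_n\in\{0,1\}$ for $n>N$. Then there are $q_1,q_2\in\n^N$ and $u\in\n$ such that
\[
R=k[[x,y,z]]/(z^2,\ zq_1,\ zq_2-uq_1)
\]
is one-dimensional Cohen--Macaulay with Hilbert function $H$.
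\end{prop}
\pf Let $e\ge2N+1$ be the eventual value of $H$. If $H(n)\le n$, then $H(n)=e$ by
Macaulay's bound. Thus $H(n)\ge n+1$ for $n\le e-1$, and $H(n)=e$ for $n\ge e-1$. Put
\[
t(n)=\max\{0,H(n+1)-n-2\}.
\]
Then $t(n)=n+1$ for $n<N$, and afterwards $t$ drops by $0$ or $1$ at each step.
Moreover $t(n)\le e-n-2$ for $n\le e-2$. By (\ref{artin}) there is an ideal
$\q=(q_1,q_2)$ with $H_{Q/\q}=t$. It has order $N$, and we may assume
$\ord q_1=N$. Choose any $u\in Q$ of order $e-2N$.

As a $Q$-module, $R$ is the quotient of $Q\oplus Qz$ by $q_1z$ and $q_2z-uq_1$.
The determinant of this presentation is $\pm uq_1^2$, which has order $e$. Since
$\n R$ is a reduction of $\m$, the ring $R$ is one-dimensional Cohen--Macaulay of
multiplicity $e$. By (\ref{known}.1), $H_R(n)=H(n)$ for $n\ge e-1$.

Let $n\le e-2$ and $\bb_n=((q_1)+\n^n):q_2$. The ideal $\m^{n+1}$ is the image of
$\n^{n+1}\oplus\n^nz$. Taking the coefficient of $z$ gives an exact sequence of
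$Q$-modules
\[
0\to Q/(\n^{n+1}+uq_1\bb_n)\to R/\m^{n+1}\to Q/(\q+\n^n)\to0 .
\]
We claim that $uq_1\bb_n\subseteq\n^{n+1}$. Since $\ord(uq_1)=e-N$, we may assume
$n\ge e-N$, hence $n>N$. For all $j$,
\[
\ell(Q/\bb_j)=\ell\big(Q/((q_1)+\n^j)\big)-\ell\big(Q/(\q+\n^j)\big),
\]
so $\ell(\bb_n/\bb_{n+1})=N-t(n)$. As $\n\bb_n\subseteq\bb_{n+1}$, we get from
(\ref{known}.3)
\[
\ord\bb_n+1\ \ge\ \mu(\bb_n)\ \ge\ N-t(n)\ \ge\ N-e+n+2 .
\]
This proves the claim. Therefore $\ell(R/\m^{n+1})=\binom{n+2}2+\sum_{j<n}t(j)$
for $n\le e-2$, and $H_R(n)=n+1+t(n-1)=H(n)$ for $1\le n\le e-2$.\fine

\begin{prop}\label{over}
Let $R$ be as in (\ref{double}), with $N\ge2$. For $i=1,2$ there is a
one-dimensional Cohen--Macaulay local ring $R_i$ with $H_{R_i}(1)=3+i$ and
$H_{R_i}(n)=H_R(n)$ for $n\ne1$.
\end{prop}
\pf After a linear change of $x,y$, neither divides $uq_1$, so both are regular on
$R$. Write $q_j=xa_j+yb_j$ with $a_j,b_j\in\n$, and $u=xa+yb$. Put
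$c_j=ab_j-ba_j\in\n$ and
\[
A_1=za_1,\quad B_1=zb_1,\quad A_2=za_2-ua_1,\quad B_2=zb_2-ub_1 .
\]
The ideal $I$ defining $R$ is generated by $z^2$ and $g_j=xA_j+yB_j$, $j=1,2$. Up
to sign these are the maximal minors of
$\left(\begin{smallmatrix}z&0&q_1\\u&z&q_2\end{smallmatrix}\right)$, so they are
minimal generators by (\ref{known}.3).

In the total ring of fractions of $R$ let $w_j=A_j/y=-B_j/x$. Then
$xw_j,yw_j\in\m^2$, and
\[
zw_1=0,\qquad zw_2=-uw_1,\qquad uw_1=-zc_1,\qquad uw_2=uc_1-zc_2 .
\]
Using these equalities one checks, after multiplication by $y$, that
\[
w_1^2=0,\qquad w_1w_2=c_1w_1,\qquad w_2^2=c_1w_2+c_2w_1 .
\]
Hence $\m w_j\subseteq\m^2$ and all the products $w_jw_l$ lie in $\m^2$.

Next, $w_1,w_2$ are linearly independent modulo $R$. Indeed, suppose that
$\alpha_1w_1+\alpha_2w_2$, with $\alpha_j\in k$, is the class of
$F\in k[[x,y,z]]$. Then
\[
\textstyle\sum\alpha_jg_j=x\big(\sum\alpha_jA_j-yF\big)+y\big(\sum\alpha_jB_j+xF\big)\in(x,y)I,
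\]
and so $\alpha_1=\alpha_2=0$.

Thus $R_1=R+kw_1$ and $R_2=R+kw_1+kw_2$ are local rings, finite over $R$, on which
$x$ is regular. The maximal ideal $\m_i$ of $R_i$ satisfies $\ell(\m_i/\m)=i$ and
$\m_i^n=\m^n$ for $n\ge2$.\fine

\section{Admissible functions for rings: the cases $H(2)\le5$ and $H(2)=6$.}
\subsection{Case $H(2)\le5$.}

\begin{thm}\label{five}
Let $H:\N\to\N$ with $H(2)\le5$. The following conditions are equivalent:
\begin{enumerate}
\item $H$ is the Hilbert function of a one-dimensional Cohen--Macaulay local ring.
\item $H$ is a bounded non-decreasing O-sequence.
\end{enumerate}
The ring can be chosen to be a complete $k$-algebra with residue field $k$, for
any infinite field $k$.
\end{thm}
\pf ${\it 1\Rightarrow2}$. We may extend the residue field. Then $H$ is
non-decreasing by (\ref{known}.2) and (\ref{segments}.1). It is bounded by
(\ref{known}.1).

${\it 2\Rightarrow1}$. If $H(1)=1$, take $k[[x]]$. If $H(1)\ge2$ and $h_n\le1$ for
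all $n\ge2$, apply (\ref{stretched}). Otherwise let $N\ge2$ be the last index with
$h_N\ge2$. By (\ref{set}.3), $H(n)\le2n+1$ for $n\ge2$, and once this inequality
is strict all the later differences are at most $1$. Also $h_2\ge2$ forces
$H(1)=3$ and $H(2)=5$. It follows that $H(n)=2n+1$ for $2\le n\le N$. In
particular $H(2)=5$, so $H(1)\in\{3,4,5\}$. The function obtained by replacing
$H(1)$ with $3$ is realized by (\ref{double}). Then $H$ is realized by that ring
or by one of the rings in (\ref{over}).\fine

\begin{ex}\rm
Let $H=[1,3,5,5,6,6,7\rightarrow]$. In (\ref{double}) we have $N=2$, $e=7$ and
$t=[1,2,1,1,0\rightarrow]$. We can take $\q=(xy,\,x^2-y^3)$ and $u=y^3$. So $H$ is
the Hilbert function of
\[
k[[x,y,z]]/(z^2,\ xyz,\ x^2z-y^3z-xy^4).
\]
By (\ref{over}), $[1,4,5,5,6,6,7\rightarrow]$ and $[1,5,5,5,6,6,7\rightarrow]$
occur as well.
\end{ex}

\subsection{Case $H(1)=3$, $H(2)=6$.}
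Here the ring is a space curve whose ideal has order $d\ge3$. The construction
(\ref{double}) extends as follows.

\begin{prop}\label{higher}
Let $d\ge3$ and $N\ge d-1$. Let $H$ be bounded, with
\[
h_n=n+1\ \ (n<d),\qquad h_{d-1}\ge h_d\ge\dots\ge h_N\ge2,\qquad
h_n\in\{0,1\}\ \ (n>N).
\]
If $H$ has at most $N$ flats, then it is the Hilbert function of a
one-dimensional Cohen--Macaulay quotient of $k[[x,y,z]]$.
\end{prop}
\pf Let $(A,\M)=k[[x,y,z]]$. The function $H'$ with differences $\min\{h_n,2\}$ is
an O-sequence: the bound on the flats gives $H'(n-1)\ge n$ whenever $h_n>0$. Let
$A/I'$ be the ring given by (\ref{double}) for $H'$. Then
$z^2\in I'\subseteq(z^2)+\M^{N+1}$.

By (\ref{set}.3), $[h_2-2,\dots,h_N-2,0\rightarrow]$ is the Hilbert function of
the quotient of $P$ by a homogeneous ideal. Let $\bb$ be the extension of this
ideal to $A$. Then $A/\bb$ is one-dimensional, $z$ is regular on it, and
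$\M^N\subseteq(z^2)+\bb$. Hence $I'+\bb=(z^2)+\bb$ and
$I'^*+\bb^*=(z^2)+\bb^*$.

Put $I=I'\cap\bb$, so that $A/I$ is one-dimensional Cohen--Macaulay. We claim that
$I^*=I'^*\cap\bb^*$. Let $F\in I'$ have order $n$, with $F^*\in\bb^*$. The element
$F-F^*$ lies in $(z^2)+\bb$, which is generated by forms. So $F-F^*=z^2C+B$ with
$B\in\bb$, where both summands have order $>n$. Then $F-z^2C=F^*+B$ lies in $I$
and has initial form $F^*$. This proves the claim, and
\[
H_{A/I}(n)=H'(n)+H_{A/\bb}(n)-H_{A/((z^2)+\bb)}(n)=H'(n)+H_{A/\bb}(n-2)=H(n).\quad\diamond
\]

Macaulay's bound allows more than $N$ flats. The next result shows that the
additional ones cannot always be realized.

\begin{thm}\label{flat}
Let $R$ be a one-dimensional Cohen--Macaulay local ring and $d\ge2$. Assume
\[
H_R(n)=\binom{n+2}2\ \ \text{for } n<d,\qquad H_R(d)=H_R(d-1).
\]
Then either $H_R(n)=H_R(d-1)$ for all $n\ge d$, or $H_R(n)>H_R(d-1)$ for some
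$n\le 2d-1$.
\end{thm}
\pf After completion, $R=A/I$ with $A$ regular of dimension $3$. Let $S=\gr A$ and
$c=H_R(d-1)=\binom{d+1}2$. The ideal $I$ has order $d$ and $\dim I^*_d=d+1$. By
(\ref{known}.3), $I$ is generated by the signed maximal minors $F_0,\dots,F_d$ of
a $(d+1)\times d$ matrix with entries in the maximal ideal. Let $\Lambda$ be the
linear part of this matrix. Its signed maximal minors $\Delta_0,\dots,\Delta_d$
are the components of degree $d$ of the $F_i$, so they form a basis of $I^*_d$.
In particular $\Lambda$ is injective. Put
\[
J=(\Delta_0,\dots,\Delta_d),\qquad
W=\coker\big(S(-d-1)^d\xrightarrow{\Lambda}S(-d)^{d+1}\big),\qquad
K=\ker(W\to J).
\]
A count of dimensions gives $\dim W_n=\dim S_n-c$ for $n\ge d$.
\smallskip

{\it Step 1: if $n\ge d$ and $K_j=0$ for all $j<n$, then $H_R(n)=c+\dim K_n$.}
It is enough to show that $I^*_n=J_n$. Let $F=\sum C_iF_i$ have order $n$, and let
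$j=d+\min_i\ord C_i\le n$. If $j<n$, the components of degree $j-d$ of the $C_i$
form a syzygy of the $\Delta_i$. Since $K_j=0$, it is a combination of the columns
of $\Lambda$. These columns lift to syzygies of the $F_i$, and subtracting the
lifted combination increases $j$. So we may assume $j=n$, and then $F^*\in J$.

In particular, if $K=0$ then $H_R(n)=c$ for all $n\ge d$.
\smallskip

{\it Step 2: if $K\ne0$, then $K_j\ne0$ for some $j\le2d-1$.}
By (\ref{known}.3), $J$ has height one. So $g=\gcd(\Delta_0,\dots,\Delta_d)$ has
positive degree. Let $\epsilon_0,\dots,\epsilon_d$ be the basis of $S(-d)^{d+1}$.
The syzygies
\[
\sigma_{il}=(\Delta_l/g)\,\epsilon_i-(\Delta_i/g)\,\epsilon_l
\]
have degree $2d-\deg g\le2d-1$. Suppose that all of them lie in the image of
$\Lambda$. Let $\pi$ be a prime factor of $g$, and choose $l$ such that $\pi$ does
not divide $\Delta_l/g$. The $d$ vectors $\sigma_{il}$, $i\ne l$, are linearly
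independent modulo $\pi$. So $\Lambda$ has rank $d$ modulo $\pi$. This is
impossible, because $\pi$ divides all its maximal minors.
\smallskip

When $K\ne0$, we conclude by applying Step 1 to the least $n$ with $K_n\ne0$.\fine

\begin{coro}\label{sharp}
Let $d\ge3$, $f\ge0$, $l\ge1$, and let $H$ have differences
\[
(h_n)=(1,2,\dots,d,\underbrace{0,\dots,0}_{f},\underbrace{1,\dots,1}_{l},0,0,\dots).
\]
Then $H$ is an O-sequence if and only if $f\le\binom d2$. It is the Hilbert
function of a one-dimensional Cohen--Macaulay local ring if and only if $f\le d-1$.

In particular $[1,3,6,6,6,6,7\rightarrow]$ is a bounded non-decreasing O-sequence
which is not the Hilbert function of such a ring. So (\ref{five}) does not extend
to $H(2)=6$.
\end{coro}
\pf By (\ref{set}.3), Macaulay's bound amounts to $H(d+f-1)=\binom{d+1}2\ge d+f$.
If $H$ is realized by a ring and $f>0$, then (\ref{flat}) gives $d+f\le2d-1$. The
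converse is (\ref{higher}) with $N=d-1$.\fine

\end{document}
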